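\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{On the static radius in non-linear massive gravity: A unique black hole attractor and the fate of the Vainshtein conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine the role of the static radius $r_0=(3GM/\Lambda)^{1/3}$ for the spherically symmetric Schwarzschild de-Sitter (S-dS) black holes of dRGT massive gravity with generic couplings. Arraut identified this scale with the Vainshtein radius by imposing extremal conditions on the dynamical metric. Here I use only the field equations and regularity on the future horizons. The equations reduce to a forced Burgers equation whose only length scale is $r_0$. Exactly one stationary solution is regular on both future horizons, and its fiducial time $\tau$ has the Bousso-Hawking normalization. Every time-dependent solution which remains regular converges to it as $e^{-\tau/r_0}$, however far away it starts. The rate is optimal, and I give a necessary and sufficient condition on the initial data for regularity. For each such black hole the time-time extremal condition defines a radius which tends to $r_0$, whereas the complete set of extremal conditions cannot persist. The stationary solution is also linearly stable against all spherical perturbations, including those which change the geometry.
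\end{abstract}
\maketitle

\section{Introduction}

In the Schwarzschild de-Sitter (S-dS) space, the attraction of the source and the repulsion of the cosmological constant balance at $r_0=\left(\frac32 r_sr_\Lambda^2\right)^{1/3}$. This radius limits the bound orbits \cite{SH,BBN}. Bousso and Hawking placed there the observer who normalizes the Killing vector, and hence the black hole temperature \cite{BH}. In the de Rham-Gabadadze-Tolley (dRGT) theory \cite{dRGT}, the graviton mass $m$ generates $\Lambda\sim m^2$, so that $r_0$ is of the order of the Vainshtein scale $(GM/m^2)^{1/3}$.

Arraut \cite{A1} proposed to explain this coincidence through the ``Vainshtein conditions'' $dg_{\mu\nu}=0$, imposed on the dynamical metric in unitary gauge. He evaluated them for quasi-stationary solutions and developed them further in \cite{A2}. The conditions were not obtained from the field equations, and the St\"uckelberg function $T_0(r,t)$ which enters them was left undetermined.

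The S-dS solutions of dRGT were found in \cite{KNT,Ber} and classified by Kodama and Arraut \cite{KA}. For generic couplings $T_0$ obeys a non-linear partial differential equation with infinitely many solutions \cite{KA,GHW,Vol}, and the fiducial metric can degenerate on them \cite{GHW2}. Mazuet and Volkov \cite{MV} integrated this equation by characteristics for $M=0$. They singled out a one-parameter family of stationary solutions and conjectured its stability. For black holes, Brizuela et al.\ \cite{Bri} wrote the bimetric version of the equation and noted the lack of a procedure for finding its general solution. Mode stability has been studied for solutions of Eddington-Finkelstein type \cite{BF,BBP}, which cross only one of the two future horizons.

In this paper I solve the problem for $M>0$ with arbitrary time dependence. Regularity on both future horizons selects a single stationary solution, and every regular time-dependent solution relaxes to it with e-folding time $r_0$. The coincidence discussed in \cite{A1} then follows from the dynamics, and one can decide exactly which of the Vainshtein conditions hold.

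Some of the tools have precedents. A change of square-root branch at the maximum of the metric function makes stealth scalar fields regular on two horizons \cite{CCGS}; see also \cite{SN,TW}. Convergence to the solution passing through the maximum of a potential is familiar in Hamilton-Jacobi theory \cite{Fathi,IS}, and thresholds for gradient blow-up are familiar in fluid dynamics \cite{ELT}. All the estimates needed here are derived directly.

Section \ref{sec:SdS} fixes the notation. In Section \ref{sec:general}, I obtain the general solution, and in Section \ref{sec:stat} the stationary black hole. Section \ref{sec:relax} contains the relaxation law and the regularity criterion. In Section \ref{sec:Vain}, I apply them to the Vainshtein conditions. Section \ref{sec:lin} treats perturbations of the geometry, and Section \ref{sec:concl} gives the conclusions.

\section{The Schwarzschild de-Sitter space}\label{sec:SdS}

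In static coordinates:
\begin{equation}
ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F(r)=1-\frac{r_s}{r}-\frac{r^2}{3r_\Lambda^2},
\end{equation}
with $r_s=2GM$ and $r_\Lambda=\Lambda^{-1/2}$. I assume $0<3r_s<2r_\Lambda$. Then $F$ vanishes at the black hole horizon $r_b$ and at the cosmological horizon $r_c$. Its only critical point is the maximum at $r_0$, where:
\begin{equation}
\epsilon_0^2\equiv F(r_0)=1-\frac{r_0^2}{r_\Lambda^2}=1-\left(\frac{3r_s}{2r_\Lambda}\right)^{2/3}.
\end{equation}
If $K=\partial_t$, the Killing vector of Bousso and Hawking is $K/\epsilon_0$. I will use the functions:
\begin{equation}
W=1-F=\frac{r^3+2r_0^3}{3r_\Lambda^2\,r}>0,\qquad x=\int_{r_0}^r\sqrt{W}\,dr,\qquad w=\frac{r-r_0}{r_\Lambda}\sqrt{\frac{r+2r_0}{3r}}.
\end{equation}
They satisfy $F+w^2=\epsilon_0^2$. Denoting derivatives with respect to $x$ by a subindex, direct differentiation gives:
\begin{equation}\label{eq:k}
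k\equiv w_x=\frac{r^2+rr_0+r_0^2}{r\sqrt{(r+2r_0)(r^3+2r_0^3)}},\qquad -\frac12F_x=wk,
\end{equation}
\begin{equation}\label{eq:omega}
\omega^2\equiv-\frac12F_{xx}=k^2+wk_x=\frac{3r_0^3(2r^3+r_0^3)}{r^2(r^3+2r_0^3)^2}.
\end{equation}
Both $k$ and $\omega$ are positive for all $r>0$, and both equal $1/r_0$ at $r=r_0$.

\section{The Schwarzschild de-Sitter solutions in dRGT: The general St\"uckelberg function}\label{sec:general}

I follow the conventions of \cite{A1,KA}. The fiducial metric is $f_{\mu\nu}=\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b$, the potential $U(g,\phi)$ is built from $Q=1-\sqrt{g^{-1}f}$ with the principal square root, and the field equations are $G^\mu{}_\nu=-m^2X^\mu{}_\nu$. The couplings are $\alpha=1+3\alpha_3$ and $\beta=3(\alpha_3+4\alpha_4)$. I assume $\beta\neq\alpha^2$, since for $\beta=\alpha^2$ the equations leave $T_0$ arbitrary \cite{KA}.

In spherical symmetry $\phi^0$ and $\rho$ are functions of time and radius, with $\phi^i=\rho\,n^i$ and $n^i$ the radial unit vector. I take them to be $C^2$, with $f$ non-degenerate. The matrix $Q$ consists of a $2\times2$ block $Q_{(2)}$ and the double angular eigenvalue $q=1-\rho/r$. The expression for $X$ in \cite{KA} becomes:
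\begin{align}
X_{(2)}&=-(2q+\alpha q^2)-P(q)\left({\rm tr}\,Q_{(2)}-Q_{(2)}\right),\qquad P(q)=1+2\alpha q+\beta q^2,\label{eq:X2}\\
X^\theta{}_\theta&=-q-(1+\alpha q)\,{\rm tr}\,Q_{(2)}-(\alpha+\beta q)\det Q_{(2)}.\label{eq:Xth}
\end{align}
The metric is S-dS precisely when $X=\Lambda/m^2$ times the identity.

I first recover the algebraic conditions of \cite{KA}. Suppose that $P(q)\neq0$ on an open set. Then (\ref{eq:X2}) forces $Q_{(2)}$ to be a multiple $s$ of the identity, and the equality of (\ref{eq:X2}) and (\ref{eq:Xth}) reads $(q-s)[1+\alpha(s+q)+\beta sq]=0$. There are two possibilities:
\begin{equation}
s=q,\quad 3q+3\alpha q^2+\beta q^3=-\frac{\Lambda}{m^2};\qquad\text{or}\qquad \alpha(s+q)+\beta sq=-1,\quad s+q+\alpha sq=-\frac{\Lambda}{m^2}.
\end{equation}
Since $\beta\ne\alpha^2$, each has finitely many solutions, so $s$ is locally constant. The flat block $f_{(2)}$ is then a constant multiple of $g_{(2)}$. This is impossible, because $g_{(2)}$ has curvature $-F''/2\neq0$. Therefore $q$ is a constant root of $P$, and:
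\begin{equation}\label{eq:branch}
\rho=\frac rS,\qquad S=\frac1{1-q}>0,\qquad \Lambda=-m^2q(2+\alpha q).
\end{equation}
I consider any root for which $S$ and $\Lambda$ are positive. For example, $\alpha_3=\alpha_4=0$ gives $S=2/3$ and $\Lambda=3m^2/4$. With $P(q)=0$, the difference of (\ref{eq:Xth}) and (\ref{eq:X2}) is $-(\alpha+\beta q)\det(Q_{(2)}-q)$, and $(\alpha+\beta q)^2=\alpha^2-\beta\neq0$.

Now put $\phi^0=\tau/S$ and use $(\tau,r)$ as coordinates. Up to the constant $S$ this is the unitary gauge, with $S^2f=\eta\equiv-d\tau^2+dr^2+r^2d\Omega^2$. The only remaining equation, $\det(Q_{(2)}-q)=0$, becomes:
\begin{equation}\label{eq:det}
\det\left(g_{(2)}-\eta_{(2)}\right)=0.
\end{equation}

\medskip\noindent{\bf Result 1.} \emph{The spherically symmetric S-dS solutions are exactly the metrics}
\begin{equation}\label{eq:metric}
ds^2=-d\tau^2+dr^2+r^2d\Omega^2+\frac{\left(\sqrt W\,dr-v\,d\tau\right)^2}{\epsilon^2},\qquad \epsilon^2=F+v^2>0,
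\end{equation}
\emph{where $v$ is a $C^1$ solution of}
\begin{equation}\label{eq:Burgers}
v_\tau+v\,v_x=-\frac12F_x.
\end{equation}

To derive this, note that $K$ annihilates $r$ and contracts the area form of $g_{(2)}$ to $\pm dr\neq0$. Hence $K=\epsilon\,\partial_\tau$, where I choose $\epsilon>0$, and $\det g_{(2)}=-1/\epsilon^2$. From $g(K,K)=-F$ we get $g_{\tau\tau}=-F/\epsilon^2$. Eq. (\ref{eq:det}) then gives $g_{rr}=1+W/\epsilon^2$ and $g_{\tau r}^2=W(\epsilon^2-F)/\epsilon^4$. Defining $v=-\epsilon^2g_{\tau r}/\sqrt W$, we arrive at:
\begin{equation}\label{eq:comp}
g_{\tau\tau}=-\frac F{\epsilon^2}=-1+\frac{v^2}{\epsilon^2},\qquad g_{\tau r}=-\frac{\sqrt W\,v}{\epsilon^2},\qquad g_{rr}=\frac{1+v^2}{\epsilon^2},
\end{equation}
which is (\ref{eq:metric}). Where $F\neq0$, these components give the identity $g_{(2)}=-F\vartheta^2+dr^2/F$, with:
\begin{equation}\label{eq:theta}
\vartheta=-\frac{K_a\,dx^a}{F}=\frac{d\tau}{\epsilon}+\frac{v\,dx}{\epsilon F},\qquad d\vartheta=\frac{v_\tau+vv_x+\frac12F_x}{\epsilon^3}\,d\tau\wedge dx.
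\end{equation}
In S-dS, $\vartheta$ is the differential of the static time, which as a function of $(\tau,r)$ is the function $T_0$ of \cite{A1}. So $\vartheta$ is closed. This gives (\ref{eq:Burgers}), which extends to the horizons by continuity.

Conversely, (\ref{eq:Burgers}) makes $\vartheta$ closed, so (\ref{eq:metric}) is S-dS where $F\ne0$. At a horizon $W=1$ and $\epsilon=|v|\neq0$. Since $\epsilon^2-Wv^2=F(1+v^2)$:
\begin{equation}\label{eq:EF}
\vartheta\pm\frac{dr}{F}=\frac{d\tau}{\epsilon}\pm\frac{(1+v^2)\,dr}{\epsilon\,(\epsilon\mp\sqrt W\,v)}.
\end{equation}
Thus the advanced Eddington-Finkelstein time is a regular coordinate on a horizon where $v<0$, and the retarded one is regular where $v>0$. The metric is therefore S-dS there too. Eq. (\ref{eq:det}) holds by construction, so the field equations are satisfied. This proves Result 1.

The characteristics of (\ref{eq:Burgers}) obey:
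\begin{equation}\label{eq:char}
\dot x=v,\qquad \dot v=-\frac12F_x,\qquad \dot\epsilon=0,
\end{equation}
where a dot is the derivative along them with respect to $\tau$. This is the motion of a particle in the potential $F/2$, and it gives the general solution by quadrature. The conserved quantity $\epsilon$ is a scalar of the theory, since $\sqrt{g^{-1}f}$ has the eigenvalues $(1,1,1,\epsilon)/S$. In terms of the velocity $u=v/\sqrt W=\dot r$, eq. (\ref{eq:Burgers}) reads:
\begin{equation}\label{eq:only}
\partial_\tau u+u\,\partial_ru=(1-u^2)\,\frac{r^3-r_0^3}{r\,(r^3+2r_0^3)}.
\end{equation}
The mass of the source, the graviton mass and the couplings enter this equation only through $r_0$.

\section{Black hole horizons in dRGT: The role of the scale $r_0$}\label{sec:stat}

From (\ref{eq:comp}), $g^{\tau\tau}=-(1+v^2)$, so $\tau$ is a time function. I take it to increase toward the future. Because $F+v^2>0$, the field $v$ has no zeros where $F\le0$. It therefore has one fixed sign in $r\le r_b$ and one fixed sign in $r\ge r_c$. A black hole in an expanding universe has a future event horizon and a future cosmological horizon. By (\ref{eq:EF}), this means:
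\begin{equation}\label{eq:signs}
v<0\quad\text{for}\quad r\le r_b,\qquad\qquad v>0\quad\text{for}\quad r\ge r_c.
\end{equation}
Fix any interval $I=[r_1,r_2]$ with $0<r_1\le r_b$ and $r_2\ge r_c$. I call a solution \emph{future-regular} if it is $C^1$ on the strip $\tau\ge0$, $r\in I$, with $F+v^2>0$ and the signs (\ref{eq:signs}).

\medskip\noindent{\bf Result 2.} \emph{The only stationary future-regular solution is $v=w$, namely}
\begin{equation}\label{eq:attractor}
ds^2=-d\tau^2+dr^2+r^2d\Omega^2+\frac{\left(\sqrt W\,dr-w\,d\tau\right)^2}{\epsilon_0^2}.
\end{equation}
\emph{It is analytic for all $r>0$, and $\partial_\tau$ is the Killing vector of Bousso and Hawking.}

\medskip
Indeed, $v_\tau=0$ in (\ref{eq:Burgers}) makes $\epsilon$ constant, and $v^2=\epsilon^2-F$ requires $\epsilon\ge\epsilon_0$. By (\ref{eq:signs}), $v$ has a zero, so $\epsilon=\epsilon_0$ and $v^2=w^2$. The signs leave only $v=w$. Finally, $\partial_\tau=K/\epsilon_0$.

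The stationary solutions with $\epsilon>\epsilon_0$ have $v$ of a single sign, so each of them misses one of the future horizons. This includes the Finkelstein-type solution of \cite{KA}, which has $\epsilon=1$. For (\ref{eq:attractor}), the fiducial time is the following function on S-dS:
\begin{equation}\label{eq:taustar}
\tau_*=\epsilon_0\,t-\int\frac{\sqrt W\,w}{F}\,dr.
\end{equation}
In General Relativity the normalization $K/\epsilon_0$ is a choice of observer. Here, up to the constant $S$ fixed by the couplings, it is the time translation of the fiducial Minkowski space.

\section{The relaxation toward the stationary black hole}\label{sec:relax}

From now on, $C$ denotes constants which may depend on the background, on $I$ and on the initial data, but not on $\tau$. The subindices $\pm$ on $k$ and $\omega$ denote their maximum and minimum on $I$.

\medskip\noindent{\bf Result 3.} \emph{Every future-regular solution satisfies}
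\begin{equation}\label{eq:decay}
\max_{r\in I}|v(\tau,r)-w(r)|\le C\,e^{-\tau/r_0}.
\end{equation}
\emph{The metric components and the eigenvalue $\epsilon$ converge to those of (\ref{eq:attractor}) at the same rate, and $\tau-\tau_*$ tends to a constant. If $v(0,r_0)\neq0$, the left-hand side of (\ref{eq:decay}) is also bounded below by a positive multiple of $e^{-\tau/r_0}$.}

\medskip
By (\ref{eq:signs}), characteristics can leave the strip through its edges but cannot enter there. Every point is therefore joined to $\tau=0$ by a characteristic which stays inside $I$. Let $z=v-w$. Along a characteristic $\dot v=wk$ and $\dot w=kv$, so that exactly:
\begin{equation}\label{eq:z}
\dot z=-kz,\qquad \dot x=w+z.
\end{equation}
With $D=\max_I|z(0,\cdot)|$, this gives $|z|\le De^{-k_-\tau}$.

To improve the exponent, I show that a characteristic spends most of its time near $r_0$. Since $w$ has the sign of $x$ and $|w|\ge k_-|x|$, we have $d|x|/d\tau\ge k_-|x|-|z|$ almost everywhere. Integrating:
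\begin{equation}\label{eq:intx}
\int_0^\tau|x|\,d\tau'\le\frac{\max_I|x|}{k_-}+\frac D{k_-^2}.
\end{equation}
Also $|k-1/r_0|\le|x|\max_I|k_x|$. Hence there is a constant $N$, the same for all characteristics, such that:
\begin{equation}\label{eq:N}
\left|\int_0^\tau k\,d\tau'-\frac{\tau}{r_0}\right|\le N,\qquad e^{-N}|z(0)|\le e^{\tau/r_0}|z(\tau)|\le e^{N}|z(0)|.
\end{equation}
This proves (\ref{eq:decay}).

For the lower bound, note that the initial value of $v+w$ changes sign between $r_b$ and $r_c$, so it vanishes at some point $a$. The characteristic starting there solves $\dot x=-w(x)$ and never leaves $I$. On it $z(0)=-2w(a)$, which is non-zero if $v(0,r_0)\neq0$. The bound follows from (\ref{eq:N}).

By (\ref{eq:char}), $\epsilon$ stays within the range of its initial values, and $\epsilon^2-\epsilon_0^2=z(z+2w)$. The convergence of $\epsilon$ and of (\ref{eq:comp}) follows. Finally, (\ref{eq:theta}) and (\ref{eq:taustar}) give:
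\begin{equation}
d(\tau_*-\tau)=\left(\frac{\epsilon_0}{\epsilon}-1\right)d\tau+\frac{\epsilon_0v-\epsilon w}{\epsilon F}\,dx,\qquad \frac{\epsilon_0v-\epsilon w}{F}=\frac{v^2-w^2}{\epsilon_0v+\epsilon w}.
\end{equation}
Near the horizons $v$ and $w$ have the same sign, so the second identity removes the apparent poles. Both coefficients are $O(e^{-\tau/r_0})$ uniformly on $I$, and $\tau_*-\tau$ converges to a constant. This completes the proof of Result 3.

\subsection{The initial data which remain regular}

Take $C^1$ data $v_0(x)$ on $I$, with $F+v_0^2>0$ and the signs (\ref{eq:signs}). Let $\xi(\tau,a)$ be the orbit of (\ref{eq:char}) with initial position $x=a$ and velocity $v_0(a)$. Let $\tau_a\le\infty$ be the time at which it leaves $I$. Along it, define $Y$ and $\Theta$ by:
\begin{equation}\label{eq:Y}
\ddot Y=\omega^2Y,\quad Y(0)=1,\quad\dot Y(0)=0,\qquad \Theta(a)=\int_0^{\tau_a}\frac{d\tau}{Y^2}.
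\end{equation}
The number $\Theta$ depends only on $a$ and on the value $v_0(a)$. Since $Y\ge\cosh(\omega_-\tau)$, we have $\Theta\le1/\omega_-$, with strict inequality if $\tau_a<\infty$.

\medskip\noindent{\bf Result 4.} \emph{The data generate a future-regular solution if and only if, for every $a$,}
\begin{equation}\label{eq:threshold}
1+v_0'(a)\,\Theta(a)>0,
\end{equation}
\emph{with equality also allowed when $\tau_a=\infty$. Otherwise $v_x\to-\infty$ in finite time, while $f$ remains non-degenerate. If the left-hand side of (\ref{eq:threshold}) has a positive infimum, then in addition}
\begin{equation}\label{eq:C1}
\max_I|v_x-k|\le C\,e^{-\tau/r_0}.
\end{equation}

I call the data in the last case \emph{subcritical}. All data with $v_0'>-\omega_-$ are subcritical. They include a $C^1$ neighborhood of $w$, and all non-decreasing profiles of any amplitude.

For the proof, the separation $J=\partial\xi/\partial a$ obeys $\ddot J=\omega^2J$, with $J(0)=1$ and $\dot J(0)=v_0'(a)$. Therefore:
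\begin{equation}\label{eq:J}
J=Y\left(1+v_0'(a)\int_0^\tau\frac{d\tau'}{Y^2}\right),\qquad v_x=\frac{\dot J}{J},
\end{equation}
where the second relation holds as long as the solution is $C^1$. Condition (\ref{eq:threshold}) says exactly that $J>0$ at all finite times $\tau\le\tau_a$. It is necessary, because $\dot J=v_xJ$ prevents $J$ from vanishing in a $C^1$ solution.

For sufficiency, the conservation of $\epsilon$ keeps $v$ bounded, keeps $F+v^2$ away from zero, and preserves the outflow at both edges. The method of characteristics then gives a unique solution, which continues as long as $v_x$ is bounded. For any finite $T$, the set of $(\tau,a)$ with $0\le\tau\le\min(T,\tau_a)$ is compact. Under (\ref{eq:threshold}), $J$ has a positive minimum on it, so $v_x$ is bounded up to time $T$. If (\ref{eq:threshold}) fails, then $\dot J<0$ at the first zero of $J$, and $v_x\to-\infty$. The determinant of $\sqrt{g^{-1}f}$ is $\epsilon/S^4$, which stays away from zero.

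It remains to prove (\ref{eq:C1}). From (\ref{eq:J}), $Z=v_x$ obeys $\dot Z=\omega^2-Z^2$. Put $\Delta=Z-k$. Eq. (\ref{eq:omega}) gives $\dot\Delta=-(Z+k)\Delta-k_xz$. Using $\dot J=ZJ$ and (\ref{eq:z}), this integrates to:
\begin{equation}\label{eq:Delta}
J\Delta=e^{-\int_0^\tau k\,d\tau'}\left(\Delta(0)-z(0)\int_0^\tau k_xJ\,d\tau'\right).
\end{equation}
For subcritical data, $J/Y$ lies between two positive constants. Moreover, (\ref{eq:Y}) gives $Y\ge1$ and $\omega_-^2\int_0^\tau Y\,d\tau'\le\dot Y\le\omega_+Y$. Dividing (\ref{eq:Delta}) by $J$ and using (\ref{eq:N}), we obtain (\ref{eq:C1}).

\section{The Vainshtein conditions}\label{sec:Vain}

The conditions evaluated in \cite{A1} are $dg_{\tau\tau}=dg_{\tau r}=dg_{rr}=0$ in unitary gauge. I call these three the complete set. They can now be analyzed without assuming stationarity.

\medskip\noindent{\bf Result 5.} \emph{For any solution in Result 1:}
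\begin{align}
\text{the complete set holds at a point}&\iff r=r_0\ \text{and}\ v_x=0,\label{eq:V1}\\
dg_{\tau\tau}=0\ \text{at a point}&\iff v=0,\ \text{or the complete set holds}.\label{eq:V2}
\end{align}
\emph{For a future-regular solution, $dg_{\tau\tau}=0$ has a solution $r_V(\tau)\in I$ at every time, and every such solution satisfies}
\begin{equation}\label{eq:rV}
|r_V(\tau)-r_0|\le C\,e^{-\tau/r_0}.
\end{equation}
\emph{No future-regular solution satisfies the complete set at all late times. For subcritical data and large $\tau$, the radius $r_V(\tau)$ is unique and the complete set holds nowhere in $I$.}

\medskip
Suppose that the complete set holds at a point. Since $\det g_{(2)}=-1/\epsilon^2$, we get $d\epsilon=0$. Then $dg_{\tau\tau}=0$ gives $dF=0$, so $r=r_0$, and $dg_{\tau r}=0$ gives $dv=0$. Conversely, at $r_0$ eq. (\ref{eq:Burgers}) turns $v_x=0$ into $dv=0$, and all three differentials vanish. This proves (\ref{eq:V1}).

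If $v=0$, then $g_{\tau\tau}$ takes its absolute minimum $-1$ by (\ref{eq:comp}), and $dg_{\tau\tau}=0$. Suppose instead that $dg_{\tau\tau}=0$ and $v\neq0$. The derivative of $g_{\tau\tau}$ along a characteristic is $-vF_x/\epsilon^2$, so $r=r_0$. Then $dF=0$ and $F\ne0$ imply $d\epsilon=0$, and $\epsilon\epsilon_x=vv_x$ gives $v_x=0$. This proves (\ref{eq:V2}).

For a future-regular solution, $v$ has a zero at every time because of (\ref{eq:signs}). At a zero, $k_-|x|\le|w|=|z|$, and (\ref{eq:decay}) gives (\ref{eq:rV}). The other alternative in (\ref{eq:V2}) occurs at $r_0$ itself.

Suppose next that the complete set holds for all $\tau\ge\tau_1$. By (\ref{eq:V1}) and (\ref{eq:Burgers}), $v(\tau,r_0)$ is constant, and by (\ref{eq:decay}) the constant is zero. The line $r=r_0$ is then a characteristic on which $Z=0$. This contradicts $\dot Z=1/r_0^2-Z^2$. Finally, for subcritical data, (\ref{eq:C1}) gives $v_x>0$ on all of $I$ at late times. Then $v$ has only one zero, and (\ref{eq:V1}) is never satisfied. This completes the proof.

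The three conditions therefore have different fates. At late times, for subcritical data:
\begin{equation}\label{eq:summary}
dg_{\tau\tau}=0,\qquad \partial_rg_{rr}=-\frac{F'}{F^2}\to0,\qquad g_{\tau r}=0,\qquad\partial_rg_{\tau r}\to-\frac{r_0}{\epsilon_0^2r_\Lambda^2}\qquad\text{at } r=r_V(\tau).
\end{equation}
The first is exact, the second is asymptotic, and the third must be replaced by the vanishing of $g_{\tau r}$ itself. On the attractor, $\partial_rT_0$ vanishes only at $r_0$ and $\partial_r^2T_0\neq0$ there, whereas \cite{A1,A2} propose $\partial_r^2T_0=0$ at the Vainshtein radius.

Among the stationary solutions defined at $r_0$, the complete set holds precisely for $\epsilon>\epsilon_0$, since then $v_x=-F_x/2v$ vanishes at $r_0$. These are solutions which miss one of the future horizons. Also, $dU=0$ is not equivalent to $dg=0$. The potential depends only on $\epsilon$, so $dU=0$ at every radius for every stationary solution.

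\section{Spherical perturbations of the geometry}\label{sec:lin}

So far the geometry has been exactly S-dS. I now allow it to change as well, at linear order.

\medskip\noindent{\bf Result 6.} \emph{Every smooth spherically symmetric solution of the field equations linearized around (\ref{eq:attractor}), on the strip $\tau\geq0$, $r\in I$, is the sum of a variation of the mass in (\ref{eq:attractor}) and a remainder bounded by $C(1+\tau/r_0)e^{-\tau/r_0}$ in unitary gauge.}

\medskip
Keep $S^2f=\eta$, and let $R$ be the areal radius of $g$. Since $\epsilon_0\neq1$, any nearby metric has an orthonormal frame of the form $E_0=\lambda_0\partial_0$, $E_1=\lambda_1\partial_1$, with:
\begin{equation}
\partial_0=\cosh\zeta\,\partial_\tau+\sinh\zeta\,\partial_r,\qquad \partial_1=\sinh\zeta\,\partial_\tau+\cosh\zeta\,\partial_r.
\end{equation}
The unknowns are $\lambda_0$, $\lambda_1$, $\zeta$ and $R$. On the background, $\lambda_0=1$, $\lambda_1=\epsilon_0$, $R=r$ and $\tanh\zeta=u=w/\sqrt W$. The eigenvalues of $Q$ are $q_0=1-\lambda_0/S$, $q_1=1-\lambda_1/S$ and $q=1-r/(SR)$. The acceleration of $E_0$ is $A=\lambda_1(\partial_0\zeta-\partial_1\ln\lambda_0)$.

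In this frame $G^\mu{}_\nu+\Lambda\delta^\mu_\nu={\rm diag}(-\mu,p,p_\perp,p_\perp)$. Linearizing (\ref{eq:X2}) and (\ref{eq:Xth}) gives:
\begin{equation}\label{eq:stress}
\mu=2B\,\delta q,\qquad p=0,\qquad p_\perp=-B(\delta q+\delta q_0),\qquad B=m^2(\alpha+\beta q)\frac{\epsilon_0-1}{S}\neq0.
\end{equation}
Define the mass function $\mathcal M$ by:
\begin{equation}\label{eq:mass}
1-(E_1R)^2+(E_0R)^2=\frac{2\mathcal M}{R}+\frac{\Lambda R^2}{3}.
\end{equation}
With $p=0$, the Einstein equations in Misner-Sharp form \cite{MS} and the radial Bianchi identity imply:
\begin{gather}
E_0\mathcal M=0,\qquad E_1\mathcal M=\frac12R^2\mu\,E_1R,\qquad \mu A=\frac{2p_\perp E_1R}{R},\label{eq:MS1}\\
E_0E_0R-A\,E_1R=-\frac{\mathcal M}{R^2}+\frac{\Lambda R}{3}.\label{eq:MS2}
\end{gather}

The background velocity $u$ has a single zero, at $r_0$, with $u'(r_0)=1/r_0$. Hence $uy'=y/r_0$ has a smooth increasing solution $y(r)$ with $y(r_0)=0$. The first equation in (\ref{eq:MS1}) gives $\delta\mathcal M=h(ye^{-\tau/r_0})$, where $h$ is smooth. Subtracting a mass variation of (\ref{eq:attractor}), I can set $h(0)=0$. Then $\delta\mathcal M$ and all its derivatives are $O(e^{-\tau/r_0})$.

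On the background $E_1R=\epsilon_0\cosh\zeta>0$, so the other two equations in (\ref{eq:MS1}) give the same decay for $\mu$ and $p_\perp$. By (\ref{eq:stress}), it also holds for $\delta R$, $\delta\lambda_0$ and all their derivatives.

To first order, eqs. (\ref{eq:mass}) and (\ref{eq:MS2}) now read:
\begin{equation}\label{eq:two}
(1-\lambda_1^2)\cosh^2\zeta=W+O(e^{-\tau/r_0}),\qquad (1-\lambda_1^2)\cosh\zeta\,\partial_0\zeta=\frac{W'}2+O(e^{-\tau/r_0}).
\end{equation}
Here the remainders collect the terms linear in $\delta\mathcal M$, $\delta R$, $\delta\lambda_0$ and their derivatives. The ratio of the two equations eliminates $\lambda_1$, and its linearization is:
\begin{equation}
(\partial_\tau+u\,\partial_r)\,\delta\zeta+u'\,\delta\zeta=O(e^{-\tau/r_0}).
\end{equation}
Along the background characteristics, (\ref{eq:intx}) with $D=0$ shows that $\int|u'-1/r_0|\,d\tau$ is uniformly bounded. Integrating along them, we find:
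\begin{equation}
|\delta\zeta|\le Ce^{-\tau/r_0}+\frac{C}{r_0}\int_0^\tau e^{-(\tau-\tau')/r_0}e^{-\tau'/r_0}d\tau'=C\left(1+\frac\tau{r_0}\right)e^{-\tau/r_0}.
\end{equation}
The first equation in (\ref{eq:two}) gives the same bound for $\delta\lambda_1$. This proves Result 6.

\section{Conclusions}\label{sec:concl}

For $\beta\neq\alpha^2$, I have shown that a future-regular spherical S-dS black hole in dRGT keeps no memory of its St\"uckelberg function near the source. On any fixed range of radii containing both horizons, the free function in the initial data is carried away, and the configuration relaxes to (\ref{eq:attractor}). This stationary solution is determined by the mass alone.

The coincidence pointed out in \cite{A1} has a dynamical origin. The scale
\begin{equation}
r_0=\left(\frac{-3}{q(2+\alpha q)}\right)^{1/3}\left(\frac{GM}{m^2}\right)^{1/3}
\end{equation}
is the only length in the St\"uckelberg equation (\ref{eq:only}). It separates the characteristics of the attractor which fall into the black hole from those which escape. It is also the relaxation time, and the radius at which the fiducial time $\tau$ agrees with proper time. The extremal radius of the dynamical metric is driven to it according to (\ref{eq:rV}), and the Vainshtein conditions take the corrected form (\ref{eq:summary}).

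These statements have definite limits. On this branch the geometry is exactly S-dS on both sides of $r_0$, so $r_0$ is not the boundary of a fifth force. Screening in that sense occurs on the bidiagonal branch \cite{Sbisa}, which I have not considered. Results 1--5 are non-linear, while Result 6 is linear. All of them assume spherical symmetry, and they do not remove the known difficulties of non-spherical perturbations on the self-accelerating branch \cite{MHM}. I make no claim about the evolution after a caustic has formed.

\end{document}
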